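\documentclass[11pt]{iopart}
\usepackage{cite}
\usepackage{amsfonts}

\def\pl{{P_\ell}}
\def\tl{{\theta_\ell}}
\def\te{{\theta_{\rm eff}}}
\def\ts{{\theta_\ell^{\rm seed}}}
\def\dl{{\Delta_\ell}}
\def\eps{\epsilon}
\def\dd{{\rm d}}

\begin{document}

\title[Local Persistence Exponent of Directed Percolation]
      {The Local Persistence Exponent of Directed Percolation near Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the local persistence exponent of directed percolation by a two-loop renormalization group analysis, obtaining $\tl=3/2+0.1623\,\eps+O(\eps^2)$ in $d=4-\eps$ spatial dimensions. At $d=4$ the exponent is universal and equal to $3/2$, while the local slope approaches this value only as $1/\sqrt{\ln t}$. Below four dimensions we find a new, small correction-to-scaling exponent, which explains why simulations converge so slowly. This exponent and the persistence exponent of seed simulations are calculated to order $\eps^2$.
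\end{abstract}

\maketitle
\parskip 1mm

\section{Introduction}

While an epidemic hovers on the brink of dying out, what are your chances of never catching it? The answer depends on the entire history of your neighborhood. This is typical of \textit{persistence} problems, and it is the reason why persistence exponents can rarely be calculated, even when the ordinary critical behavior is well understood~\cite{Redner,BMS}.

The standard description of such an epidemic is directed percolation (DP)~\cite{Hinrichsen00}. Starting from a homogeneous active state at criticality, the density decays as $t^{-\alpha}$ with $\alpha=\beta/\nu_\parallel$. The \textit{local persistence probability}, i.e., the probability that a given site stays inactive from some early time $t_0$ until $t$, is expected to decay as
\begin{equation}
\pl(t)\sim t^{-\tl}\,.
\end{equation}
Hinrichsen and Koduvely~\cite{HK} found $\tl\approx1.5$ in $d=1$ spatial dimension, and Albano and Mu\~noz~\cite{Albano} reported the same value in $d=2$. Fuchs, Schelter, Ginelli and Hinrichsen~\cite{Fuchs} obtained $\tl=1.512(6)$ in $d=1$ and showed within mean field theory that $\tl$ is non-universal above the upper critical dimension $d_c=4$. For $d=2,3,4$ they met transients so long that they could give only conditional lower bounds, and they left open whether there is a power law at all. The most accurate study known to us is that of Grassberger~\cite{Grassberger}, who estimated $\tl=1.5167(7)$, $1.611(7)$, $1.57(2)$ and $1.37(2)$ in $d=1,2,3,4$. He found the corrections in $d=3$ so large that a stretched exponential could not be excluded, and he left their origin unexplained. Local persistence has also been measured in turbulent liquid crystals~\cite{Takeuchi}. An $\eps$-expansion exists for the \textit{global} persistence exponent~\cite{Oerding}, but to our knowledge there is no analytical result for $\tl$ beyond mean field theory.

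The present work supplies such a result by treating the persistent site as a line defect in space-time. Two earlier ideas are essential. Cardy~\cite{Cardy} calculated the persistence exponent of pair annihilation at leading order by a cumulant expansion in field theory, finding that two competing running couplings produce a universal value at the critical dimension. For a magnetic line defect at the Wilson--Fisher fixed point it is known that the defect coupling may be of order one without spoiling the $\eps$-expansion~\cite{Allais,Cuomo}. The mechanism in DP differs from that of Ref.~\cite{Cardy}: the repulsive potential which drives the flow there is irrelevant here, and instead the defect screens itself through the branching of clusters.\\

\noindent
With $\eps=4-d$ and $L=\ln\frac43$, our main results are:
\begin{itemize}
\item[a)] Below four dimensions $\pl(t)$ decays algebraically with the universal exponent
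\begin{equation}
\label{Main}
\tl=\frac32+\Bigl(\frac{9\pi^2}{128}-\frac{49}{96}+\frac{\ln2}{8}-\frac{3L}{8}\Bigr)\eps+O(\eps^2)\,,
\end{equation}
where the coefficient of $\eps$ is $0.16230\ldots$
\item[b)] In four dimensions $\tl=3/2$ exactly. More precisely,
\begin{equation}
\label{Main4}
\pl(t)\sim t^{-3/2}\;{\rm e}^{a\sqrt{\ln t}}\;(\ln t)^{-a^2/6-b}
\end{equation}
with a non-universal constant $a$ and a universal constant $b=0.1159\ldots$
\item[c)] For $d<4$ the leading corrections decay as $t^{-\dl}$, where
\begin{equation}
\label{MainDelta}
\dl=\frac{\eps}{4}-\frac{139-34L}{1152}\,\eps^2+O(\eps^3)\,.
\end{equation}
\item[d)] The persistence exponent of seed simulations, introduced in Ref.~\cite{Fuchs}, is
\begin{equation}
\label{MainSeed}
\ts=1+\dl+\frac{1-\ln2}{6}\,\eps^2+O(\eps^3)\,.
\end{equation}
\end{itemize}
These results are derived by the perturbative renormalization group (RG). They have the same status as the $\eps$-expansion of the bulk exponents and are not rigorous theorems about a lattice model. The only calculations we import are the bulk RG functions quoted in Sect.~\ref{Bulk}. All simulation data are taken from the literature.

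\section{Field-theoretic formulation}

\subsection{Local persistence as a line defect}

Consider the contact process in which an active site activates each of its $2d$ neighbors at rate $\lambda/2d$, and let the origin be inactive at time $t_0$. Until the origin is activated, the process coincides with one in which this site is blocked. Attempts to activate it occur at a rate proportional to the number $n(t)$ of its active neighbors. Hence
\begin{equation}
\label{Lattice}
\pl(t)=\Bigl\langle\exp\Bigl(-\frac{\lambda}{2d}\int_{t_0}^t\dd t'\,n(t')\Bigr)\Bigr\rangle_{\rm blocked}
\end{equation}
holds exactly. On large scales the process is described by the action~\cite{Janssen81,JT}
\begin{equation}
\label{Action}
\mathcal{J}=\int\dd^dx\,\dd t\;\tilde s\Bigl[\partial_t-D_0\nabla^2+\frac{D_0g_0}{2}(s-\tilde s)\Bigr]s\,,
\end{equation}
written here at the critical point and in dimensional regularization. Blocking a site adds a term $\tilde s s\,\delta(\vec x)$. Its coupling has momentum dimension $2-d$, so it is irrelevant near $d=4$. What remains of Eq.~(\ref{Lattice}) is
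\begin{equation}
\label{Continuum}
\pl(t)=\Bigl\langle\exp\Bigl(-D_0h_0\int_{t_0}^t\dd t'\,s(0,t')\Bigr)\Bigr\rangle\,,
\end{equation}
which is the continuum definition proposed in Ref.~\cite{Fuchs} following Ref.~\cite{Cardy}.

In $d=4$ both fields have dimension $2$, as does $1/t$. The only operators on the line $\vec x=0$ that are not irrelevant are therefore $1$, $s$ and $\tilde s$. Neither $1$ nor $\tilde s$ can be generated, because the absorbing state must remain absorbing and keep its weight $1$. Thus $h_0$ is the only new coupling to be renormalized. Counterterms at the two ends of the line are constant factors, which drop out of the \textit{effective exponent}
\begin{equation}
\te(t)=-\frac{\partial\ln\pl}{\partial\ln t}\,.
\end{equation}

It is convenient to measure time in units of $1/D_0$ and to put
\begin{equation}
\phi=\frac{g_0}{2}\,s\,,\qquad v=\frac{g_0^2}{4}\,,\qquad w_0=\frac{2h_0}{g_0}\,.
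\end{equation}
Then the action corresponds to the Langevin equation
\begin{equation}
\label{Langevin}
\fl\qquad
\partial_t\phi=\nabla^2\phi-\phi^2+\eta\,,\qquad
\langle\eta(\vec x,t)\eta(\vec x',t')\rangle=2v\,\phi\,\delta(\vec x-\vec x')\,\delta(t-t')\,,
\end{equation}
and the weight in Eq.~(\ref{Continuum}) is $\exp(-w_0\int\phi\,\dd t')$. Without noise one has $\phi=1/t$ and $\te=w_0$. The dimensionless coupling $w_0$ is thus the non-universal mean field exponent of Ref.~\cite{Fuchs}. Our task is to find out how it flows.

\subsection{Bulk renormalization}
\label{Bulk}

Let $G_\eps=\Gamma(1+\eps/2)/(4\pi)^{d/2}$ and $u_0=G_\eps g_0^2$. The bulk theory is renormalized at the momentum scale $\mu$ by multiplying both fields by $Z^{1/2}$ and setting $D_0=Z^{-1}Z_DD$ and $u_0=Z^{-1}Z_D^{-2}Z_u\,u\mu^\eps$. In minimal subtraction one has at one loop
\begin{equation}
\label{BulkZ}
Z=1+\frac{u}{4\eps}\,,\qquad Z_D=1+\frac{u}{8\eps}\,,\qquad Z_u=1+\frac{2u}{\eps}\,.
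\end{equation}
Write $\gamma$, $\gamma_D$, $\gamma_u$ for the derivatives of $\ln Z$, $\ln Z_D$, $\ln Z_u$ with respect to $\ln\mu$. The two-loop RG functions are~\cite{Janssen81,Janssen01,JT}
\begin{eqnarray}
\gamma=-\frac u4+\frac{6-9L}{32}\,u^2\,,\qquad
\zeta\equiv\gamma-\gamma_D=-\frac u8+\frac{17-2L}{256}\,u^2\,,\\
\beta_u\equiv u(-\eps+\gamma+2\gamma_D-\gamma_u)=u\Bigl(-\eps+\frac32u-\frac{169+106L}{128}\,u^2\Bigr)\,.
\end{eqnarray}
The fixed point is $u^*=\frac23\eps\,[1+\frac{169+106L}{288}\eps]$, and the dynamical exponent is $z=2+\zeta(u^*)$. We need the combination
\begin{equation}
\label{y}
y(u)\equiv\gamma-\frac{\gamma_u}{2}=\frac34u-\frac{22+9L}{32}\,u^2+O(u^3)\,.
\end{equation}
At the fixed point it equals $y^*=z(1-\alpha)$, where
\begin{equation}
\label{alpha}
1-\alpha=\frac\eps4+\frac{5+34L}{1152}\,\eps^2+O(\eps^3)\,.
\end{equation}
We define the renormalization factor $Z_w$ of the defect by $Z^{1/2}D_0h_0=Z_wDh$. For the renormalized coupling $w=2h/(u\mu^\eps/G_\eps)^{1/2}$ this means
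\begin{equation}
\label{wren}
w_0=Z\,Z_u^{-1/2}\,Z_w\,w\,.
\end{equation}

\subsection{Mapping to a particle source}

The factor $Z_w$ depends neither on the initial state nor on the length of the line, so we may compute it for an infinite line in an empty system. The rapidity reversal $s(t)\leftrightarrow-\tilde s(-t)$ turns this line into a stationary point source of particles. This is the continuum version of the duality with a permanently active site~\cite{HK,Fuchs}. The source adds the term $\kappa\,\delta(\vec x)$ to Eq.~(\ref{Langevin}), where $\kappa=vw_0$. We abbreviate
\begin{equation}
k_0=G_\eps\kappa=\frac{u_0w_0}{4}\,,\qquad k=\frac{uw}{4}\,.
\end{equation}
The perturbation series is an expansion in $u$ and $k$. Therefore only finitely many diagrams contribute at each order in $u$, even if $w$ is of order one.

\section{Renormalization of the defect}
\label{Defect}

\subsection{The screened source}

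Averaging the Langevin equation, we find that the stationary profile $m(\vec x)=\langle\phi\rangle$ obeys
\begin{equation}
\label{Stationary}
-\nabla^2m+m^2+C(\vec x)=\kappa\,\delta(\vec x)\,,
\end{equation}
where $C$ is the local variance of $\phi$. To first order in $v$ it follows from the linearized equation:
\begin{equation}
\label{Variance}
C(\vec x)=2v\int_0^\infty\!\dd t\int\dd^dx'\,K_t(\vec x,\vec x')^2\,m(\vec x')\,,\qquad
K_t={\rm e}^{t(\nabla^2-2m)}\,.
\end{equation}
We expand this expression in $m$, writing $\int_q=\int\dd^dq/(2\pi)^d$. The linear term is $\Sigma(p)\,m(p)$ in momentum space, with
\begin{equation}
\label{Sigma}
\fl\qquad
\Sigma(p)=\int_q\frac{v}{q^2+p^2/4}
=-\frac{u_0}{8}\Bigl(\frac1\eps+\frac12+\ln2+O(\eps)\Bigr)p^{2-\eps}\,.
\end{equation}
The quadratic term is needed only at zero total momentum. Because $K_t$ is symmetric, $\int\dd^dx\,K_t(\vec x,\vec x')^2=K_{2t}(\vec x',\vec x')$, and so
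\begin{equation}
\label{Trick}
\int\dd^dx\,C(\vec x)=v\int\dd^dx\;m(\vec x)\,\langle\vec x|(-\nabla^2+2m)^{-1}|\vec x\rangle\,.
\end{equation}
The quadratic part of this is $-2v\int_pB(p)\,m(p)^2$, where
\begin{equation}
\label{Bubble}
B(p)=\int_q\frac{1}{q^2(\vec p+\vec q)^2}=2G_\eps\Bigl(\frac1\eps+1+O(\eps)\Bigr)p^{-\eps}\,.
\end{equation}

The nonlinear terms in Eq.~(\ref{Stationary}) screen the source. Through second order in $u_0$ and $k_0$, the screened strength is
\begin{equation}
\label{Screened}
S=\kappa-\int_pm(p)^2\,[1-2vB(p)]\,.
\end{equation}
Here one has to insert the first iterate of Eq.~(\ref{Stationary}),
\begin{equation}
\label{Iterate}
m(p)=\frac{\kappa}{p^2}\Bigl[1-\frac{\Sigma(p)}{p^2}-\kappa B(p)\Bigr]\,.
\end{equation}
These two equations contain the one-loop diagram and all two-loop diagrams that renormalize the defect: a self-energy insertion, the vertex correction, and a diagram with three sources. Their only divergent subgraphs are the ones contained in $\Sigma$ and $B$.

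\subsection{Flow equation at two loops}

The divergences are logarithmic, so we may regulate the infrared by restricting the outer momentum in Eq.~(\ref{Screened}) to $p>M$. Using
\begin{equation}
\fl\qquad
\int_{p>M}p^{-4-n\eps}=\frac{2c\,G_\eps}{(n+1)\eps}\,M^{-(n+1)\eps}\,,\qquad
c=\frac{1}{\Gamma(2-\frac\eps2)\Gamma(1+\frac\eps2)}=1+\frac\eps2+O(\eps^2)\,,
\end{equation}
we obtain, up to finite terms of second order,
\begin{equation}
\label{Sbare}
\fl\qquad
\frac S\kappa=1-\frac{2c\,k_0}{\eps M^{\eps}}
+\frac{c\,k_0}{\eps M^{2\eps}}\Bigl[u_0\Bigl(\frac{3}{4\eps}+\frac78-\frac{\ln2}{4}\Bigr)+4k_0\Bigl(\frac1\eps+1\Bigr)\Bigr]\,.
\end{equation}
The renormalized source is $Dh\,Z_wS/\kappa$, hence $Z_wS/\kappa$ must be finite. At first order this gives $Z_w=1+2k/\eps$. By Eqs.~(\ref{BulkZ}) and~(\ref{wren}) we then have $k_0=k\mu^\eps\,[1+3u/(4\eps)+2k/\eps]$. With $X=(\mu/M)^\eps$, the second-order terms of $Z_wS/\kappa$, other than that of $Z_w$ itself, are
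\begin{equation}
\fl\qquad
c\,ku\Bigl[\frac{3(X^2-2X)}{4\eps^2}+\frac{7-2\ln2}{8\eps}X^2\Bigr]
+c\,k^2\Bigl[\frac{4(X^2-2X)}{\eps^2}+\frac4\eps X^2\Bigr]\,.
\end{equation}
Since $X^2-2X=-1+O(\eps^2)$, the poles do not depend on $M$, as renormalizability requires. They are removed by
\begin{equation}
\label{Zw}
Z_w=1+\frac{2k}{\eps}+ku\Bigl(\frac{3}{4\eps^2}-\frac{2-\ln2}{4\eps}\Bigr)+k^2\Bigl(\frac{4}{\eps^2}-\frac2\eps\Bigr)\,.
\end{equation}
As usual, $\dd\ln Z_w/\dd\ln\mu$ is obtained by applying $-(u\partial_u+k\partial_k)$ to the residue of the simple pole. Let $\sigma=-\ln\mu$, which increases toward large scales. Differentiating Eq.~(\ref{wren}) at fixed $w_0$, we arrive at
\begin{equation}
\label{Flow}
\frac{\dd w}{\dd\sigma}=w\Bigl[y(u)-\frac{uw}{2}+\frac{2-\ln2}{8}\,u^2w+\frac{u^2w^2}{4}+O(u^3)\Bigr]\,,
\end{equation}
together with $\dd u/\dd\sigma=-\beta_u$.

At leading order Eq.~(\ref{Flow}) reads $\dd w/\dd\sigma=\frac12uw(\frac32-w)$. Fluctuations slow down the decay of the density, which makes the defect more effective. On the other hand, a cluster that reaches the site tends to do so repeatedly, and only its first visit counts. Both effects are proportional to $u$, so they balance at a pure number. Including the next order, the stable zero of Eq.~(\ref{Flow}) lies at
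\begin{equation}
\label{wstar}
w^*=\frac32+w_1u^*+O(\eps^2)\,,\qquad w_1=\frac{8-9L-6\ln2}{16}\,.
\end{equation}

\subsection{Strong defects}

On the lattice the constraint is not weak, and $k$ may initially be of order one. For small $u$ this regime is governed by the noise-free equation $\nabla^2m=m^2$ outside the source. Setting $m=f(\ln r)/r^2$ gives
\begin{equation}
\label{ODE}
f''-(2+\eps)f'+2\eps f-f^2=0\,.
\end{equation}
The positive solutions that extend to $r=\infty$ are bounded at large $r$~\cite{Veron}. The quantity $f'^2/2+\eps f^2-f^3/3$ increases along trajectories, and $f=0$ is repulsive for $\eps>0$. Hence all these solutions tend to $f=2\eps$, whatever the strength of the source. For $\eps=0$ they decay as $2/\ln r$. Since $f\simeq4k$ for small $k$, a strong defect is always carried into the region where Eq.~(\ref{Flow}) applies.

Eq.~(\ref{ODE}) also provides an independent check of the $k^2$ term in Eq.~(\ref{Zw}). Linearization about $f=2\eps$ shows that deviations decay as $r^{-\omega}$ with $\omega^2+(2+\eps)\omega=2\eps$, so that $\omega=\eps-\eps^2+O(\eps^3)$. For $u\to0$ at fixed $k$, Eq.~(\ref{Flow}) becomes $\dd k/\dd\sigma=k(\eps-2k+4k^2)$, whose slope at the fixed point is indeed $-(\eps-\eps^2)$.

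\section{Calculation of $\tl$}

\subsection{Cumulant expansion}

The coupling $w$ depends on the renormalization scheme and agrees with the observable $\te$ only at lowest order. To obtain the next order we return to the homogeneous system without a source, starting from an infinite density at $t=0$. The $n$th cumulant of $\phi$ is of order $v^{n-1}$, and therefore
\begin{equation}
\label{Cumulants}
\te=w_0\,t\,\langle\phi(t)\rangle-w_0^2\,t\int_{t_0}^t\dd t'\,C(t,t')+O(v^2)\,,
\end{equation}
where $C(t,t')$ is the covariance of $\phi(0,t)$ and $\phi(0,t')$. Linearizing Eq.~(\ref{Langevin}) about $1/t$ gives the propagator $(t'/t)^2{\rm e}^{-q^2(t-t')}$. For $t'\le t$ it follows that
\begin{equation}
\label{Covariance}
C(t,t')=\frac{2v}{t^2t'^2}\int_0^{t'}\dd t''\,\frac{t''^3}{[4\pi(t+t'-2t'')]^{d/2}}\,.
\end{equation}
Owing to the factor $(t'/t)^2$ in the propagator, the dependence of $\te$ on $t_0$ vanishes as a power of $t_0/t$ in each order. We thus set $t_0=0$ in Eq.~(\ref{Cumulants}).

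The first cumulant is equivalent to the one-loop survival probability, which was studied in Ref.~\cite{JS}. We rederive it in the present notation. At equal times Eq.~(\ref{Covariance}) is a beta integral,
\begin{equation}
C(t,t)=\frac{12\,v}{(8\pi t)^{d/2}}\,\frac{\Gamma(1-d/2)}{\Gamma(5-d/2)}\,.
\end{equation}
Solving $\partial_t\langle\phi\rangle=-\langle\phi\rangle^2-C(t,t)$ to first order in $v$ gives $\langle\phi\rangle=1/t-t\,C(t,t)/(1+\eps/2)$, that is,
\begin{equation}
\label{First}
t\,\langle\phi\rangle=1+\frac{3u_0}{4}\,t^{\eps/2}\Bigl[\frac1\eps+\frac12\Bigl(\gamma_E+\ln2-\frac32\Bigr)+O(\eps)\Bigr]\,,
\end{equation}
where $\gamma_E$ is Euler's constant.

\subsection{The second cumulant}

Rescaling all times by $t$, we have
\begin{equation}
\fl\qquad
t\int_0^t\dd t'\,C(t,t')=\frac{u_0\,t^{\eps/2}}{2\,\Gamma(1+\eps/2)}\,I\,,\qquad
I=\int_0^1\frac{\dd x}{x^2}\int_0^x\frac{x'^3\,\dd x'}{(1+x-2x')^{d/2}}\,.
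\end{equation}
The substitution $x'=1-r$, $x=1-r+r\xi$ isolates the singularity at $r=0$:
\begin{eqnarray}
I&=&\int_0^1\frac{\dd\xi}{(1+\xi)^{d/2}}\int_0^1\dd r\,r^{\eps/2-1}\frac{(1-r)^3}{(1-r+r\xi)^2}\nonumber\\
&=&\frac1\eps+\frac{1-\ln2}{2}+\int_0^1\frac{J(\xi)\,\dd\xi}{(1+\xi)^2}+O(\eps)\,,
\end{eqnarray}
where partial fractions give
\begin{equation}
\fl\qquad
J(\xi)=\int_0^1\frac{\dd r}{r}\Bigl[\frac{(1-r)^3}{(1-r+r\xi)^2}-1\Bigr]
=-\frac{1+\xi^2}{(1-\xi)^2}-\frac{\xi^2(3-\xi)}{(1-\xi)^3}\ln\xi\,.
\end{equation}
To integrate the logarithmic term by parts we use the identity
\begin{equation}
\fl\qquad
\frac{\xi^2(3-\xi)}{(1-\xi)^3(1+\xi)^2}=\frac{\dd}{\dd\xi}\Bigl[\frac{\xi}{4(1-\xi)^2}+\frac{\xi}{2(1+\xi)}\Bigr]-\frac{3}{4(1-\xi^2)}
\end{equation}
and $\int_0^1\dd\xi\,\ln\xi/(1-\xi^2)=-\pi^2/8$. The poles at $\xi=1$ cancel against those from the rational part of $J$, leaving
\begin{equation}
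\int_0^1\frac{J(\xi)\,\dd\xi}{(1+\xi)^2}=-\frac18+\frac{\ln2}{2}-\frac{3\pi^2}{32}\,.
\end{equation}
Consequently
\begin{equation}
\label{Second}
I=\frac1\eps+\frac38-\frac{3\pi^2}{32}+O(\eps)\,.
\end{equation}

\subsection{The exponent}

We insert Eqs.~(\ref{First}) and~(\ref{Second}) into Eq.~(\ref{Cumulants}). According to Eq.~(\ref{wren}) we have $w_0=w\,[1-3u/(4\eps)+uw/(2\eps)]$. Both poles cancel, which confirms that the factor $Z_w$ of the stationary problem also renormalizes the time-dependent one. With $\Lambda=\ln(D\mu^2t)+\gamma_E$ the result is
\begin{equation}
\label{ThetaEff}
\fl\qquad
\te=w+\frac{3uw}{8}\Bigl(\Lambda+\ln2-\frac32\Bigr)-\frac{uw^2}{4}\Bigl(\Lambda+\frac34-\frac{3\pi^2}{16}\Bigr)+O(u^2,u\eps)\,.
\end{equation}
Since $\te$ does not depend on $\mu$, we may choose the scale at which $\Lambda=0$ and evaluate Eq.~(\ref{ThetaEff}) with the running couplings. For $d<4$ and $t\to\infty$ these approach $(u^*,w^*)$. Hence $\te$ converges to a constant which is independent of the bare couplings. In other words, $\pl(t)$ obeys a universal power law. Its exponent is
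\begin{equation}
\label{p1}
\tl=w^*+p_1u^*+O(\eps^2)\,,\qquad p_1=\frac{9}{16}\Bigl(\ln2-\frac94+\frac{3\pi^2}{16}\Bigr)\,.
\end{equation}
Using Eq.~(\ref{wstar}) and $u^*=2\eps/3+O(\eps^2)$, we obtain
\begin{equation}
\tl=\frac32+\frac{\eps}{24}\Bigl(\frac{27\pi^2}{16}-\frac{49}{4}+3\ln2-9L\Bigr)+O(\eps^2)\,,
\end{equation}
which is Eq.~(\ref{Main}).

\section{Scaling properties}

\subsection{Corrections to scaling below four dimensions}

As the flow of $u$ does not involve $w$, the stability matrix at the fixed point is triangular. One eigenvalue is the bulk correction exponent $\eps+O(\eps^2)$. The other is $\omega_\ell=-\partial_w(\dd w/\dd\sigma)$. Differentiating Eq.~(\ref{Flow}) and using the fixed point condition, we find
\begin{equation}
\label{omega}
\omega_\ell=y^*-\frac{(u^*w^*)^2}{4}+O(\eps^3)=y^*-y^{*2}+O(\eps^3)\,.
\end{equation}
At leading order $\omega_\ell=\eps/2$, only half the bulk value. It therefore controls the approach to the asymptotic regime, $\te-\tl\sim t^{-\dl}$, with
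\begin{equation}
\dl=\frac{\omega_\ell}{z}=(1-\alpha)-2(1-\alpha)^2+O(\eps^3)\,.
\end{equation}
Together with Eq.~(\ref{alpha}) this is Eq.~(\ref{MainDelta}). The correction belongs to the defect, so it is invisible in bulk observables.

At leading order the whole crossover can be written down. For $u=u^*$ and $w<w^*$ the flow equation gives
\begin{equation}
\label{Crossover}
\te(t)=\frac{3/2}{1+(t_\times/t)^{\eps/4}}\,,\qquad
\pl(t)\propto\Bigl[1+(t/t_\times)^{\eps/4}\Bigr]^{-6/\eps}\,.
\end{equation}
For $t\ll t_\times$ this is a stretched exponential, and it turns into a power law very slowly. For a weak defect the crossover time scales as $t_\times\sim h_0^{-1/(1-\alpha)}$, which is the scaling variable proposed for graded persistence in Ref.~\cite{Fuchs}.

\subsection{Four dimensions}

For $\eps=0$ the bulk coupling flows to zero as $u=4/(3T)+O(T^{-2}\ln T)$, where $T=\ln t$. Nevertheless $w$ forgets its initial value, because $\int u\,\dd\sigma$ diverges. In terms of $V=1/w-2/3$, Eq.~(\ref{Flow}) becomes
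\begin{equation}
\frac{\dd V}{\dd\sigma}=-\frac34uV-\frac{w_1}{3}u^2+O(u^2V,u^3)\,.
\end{equation}
Dividing by $\dd u/\dd\sigma=-\frac32u^2+O(u^3)$ and integrating, we get
\begin{equation}
V=A\sqrt u+\frac49w_1u+O(u^{3/2})
\end{equation}
with a non-universal constant $A$. Eq.~(\ref{ThetaEff}) at $\Lambda=0$ then yields
\begin{equation}
\te=\frac32-\frac94A\sqrt u+\Bigl(\frac{27}{8}A^2+p_1-w_1\Bigr)u+O(u^{3/2})\,.
\end{equation}
Setting $a=3\sqrt3\,A$, this reads
\begin{equation}
\label{Slope4}
\te=\frac32-\frac{a}{2\sqrt T}+\frac{a^2/6+b}{T}+O\Bigl(\frac{\ln T}{T^{3/2}}\Bigr)\,,
\end{equation}
where
\begin{equation}
\fl\qquad
b=\frac43(p_1-w_1)=\frac1{12}\Bigl(\frac{27\pi^2}{16}-\frac{113}{4}+15\ln2+9L\Bigr)=0.1159\ldots
\end{equation}
The remainder in Eq.~(\ref{Slope4}) is integrable in $T$, so integration gives Eq.~(\ref{Main4}). The value $3/2$ is fixed by the one-loop coefficients alone and receives no corrections from higher orders.

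\subsection{Above four dimensions}

For $d>4$ the coupling $u$ decays exponentially in $\sigma$, so that $\int u\,\dd\sigma$ is finite. The flow of $w$ then stops at a value which depends on where it started. This reproduces the non-universal exponent found in Ref.~\cite{Fuchs}. That result, however, does not extend to $d=4$.

\section{Local persistence in seed simulations}

Let $D_1(t)\sim t^{-1-\ts}$ be the distribution of the time at which the cluster grown from a single seed first returns to the origin~\cite{Fuchs}. By time reversal, the probability that a seed next to the origin activates it before time $t$ equals the density at the position of the seed, a time $t$ after the origin was made permanently active in an empty system. Thus $D_1(t)$ is the time derivative of the density next to a source.

This density can be expanded in operators on the line, the leading ones being $1$, $\tilde s$ and $s$. The first contributes a constant. The second has zero expectation value by causality, so its admixture to $s$ under renormalization plays no role either. Hence
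\begin{equation}
\ts=\hat x/z\,,
\end{equation}
where $\hat x$ is the scaling dimension of $s$ on the line. Its bulk dimension is $z\alpha=z-y^*$.

To find $\hat x$ we add a small uniform background $m_0$ to the stationary problem of Sect.~\ref{Defect} and calculate the response $R=\partial m(\vec x=0)/\partial m_0$. The term $m^2$ in Eq.~(\ref{Stationary}) supplies a coupling $2m_0m(p)$, which is corrected by two contributions from Eq.~(\ref{Variance}). If $m_0$ is the explicit factor $m(\vec x')$, the argument leading to Eq.~(\ref{Trick}) gives $-2vm_0m(p)B(p)$. If $m_0$ enters through $K_t$, it shifts the denominator in Eq.~(\ref{Sigma}) by $2m_0$ and gives $-2vm_0m(p)\int_q(q^2+p^2/4)^{-2}$. The coupling is therefore multiplied by $1-2v\tilde B(p)$, where
\begin{equation}
\fl\qquad
\tilde B(p)=\frac12\Bigl[B(p)+\frac{2G_\eps}{\eps}\Bigl(\frac p2\Bigr)^{-\eps}\Bigr]
=B(p)-G_\eps\,[1-\ln2+O(\eps)]\,p^{-\eps}\,.
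\end{equation}
Iterating the linearized equation twice and using Eq.~(\ref{Iterate}), we find through second order
\begin{equation}
R=1-2\kappa\int_p\frac{1}{p^4}\Bigl[1-\frac{2\Sigma(p)}{p^2}-2v\tilde B(p)\Bigr]+6\kappa^2\int_p\frac{B(p)}{p^4}\,.
\end{equation}
By Eq.~(\ref{Screened}) this is the same as $\partial S/\partial\kappa$, except that $\tilde B$ replaces $B$ in the square bracket. Thus
\begin{equation}
R=\frac{\partial S}{\partial\kappa}-(1-\ln2)\frac{ku}{\eps}+\mbox{finite terms}\,.
\end{equation}
Since $\kappa\propto kZ_w$ at fixed $u$, the derivative $\partial S/\partial\kappa$ is made finite by the factor $\partial(kZ_w)/\partial k$. Therefore $R$ is made finite by
\begin{equation}
Z_R=\frac{\partial(kZ_w)}{\partial k}+(1-\ln2)\frac{ku}{\eps}\,.
\end{equation}
The residue of its simple pole is $4k-\frac12ku\ln2-6k^2$. Applying $u\partial_u+k\partial_k$ to it gives the shift of the dimension:
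\begin{equation}
\hat x=z-y^*+4k-ku\ln2-12k^2+O(\eps^3)\,.
\end{equation}
The fixed point condition reads $y^*=2k-\frac12(2-\ln2)ku-4k^2$. With Eq.~(\ref{omega}) and $k^*u^*=\eps^2/6+O(\eps^3)$ we obtain
\begin{equation}
\hat x=z+\omega_\ell+\frac{1-\ln2}{3}\,\eps^2+O(\eps^3)\,.
\end{equation}
Division by $z$ gives Eq.~(\ref{MainSeed}), or numerically $\ts=1+\eps/4-0.0610\,\eps^2+O(\eps^3)$.

This bears on the question raised in Ref.~\cite{Fuchs} of how $\ts$ is related to $\tl$. The two exponents describe different operators at the same fixed point: $\tl$ belongs to the end of the line, and $\ts$ to the density along it. To first order in $\eps$, the difference $\ts-1$ equals the exponent $\dl$ that governs the \textit{corrections} to ordinary persistence. This equality fails at second order.

\section{Comparison with numerical estimates}

The truncated series cannot be expected to be accurate at $\eps=2$ or $3$. A simple way of extrapolating is to add the next power of $\eps$ and to fix its coefficient by the precise numerical value in $d=1$. This gives
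\begin{eqnarray}
\label{Interpolation}
\tl&\approx&\frac32+0.1623\,\eps-0.0522\,\eps^2\,,\\
\label{InterpolationSeed}
\ts&\approx&1+\frac\eps4-0.0610\,\eps^2+0.0301\,\eps^3\,.
\end{eqnarray}
The last coefficient in each line is fitted rather than derived, and other interpolation formulas would give other values. With this reservation, Table~\ref{Tab} shows good agreement in $d=2$ and rough agreement in $d=3$, although no data from these dimensions were used. The positive slope in Eq.~(\ref{Main}), combined with the value in $d=1$, implies a maximum of $\tl$ between one and four dimensions. The non-monotonic dependence on $d$ noticed in Ref.~\cite{Fuchs} is therefore not merely a transient effect.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c||c|c|c||c|c|c|}\hline
 & \multicolumn{3}{c||}{$\tl$} & \multicolumn{3}{c|}{$\ts$}\\ \hline
$d$ & Eq.~(\ref{Main}) & Eq.~(\ref{Interpolation}) & Ref.~\cite{Grassberger} & Eq.~(\ref{MainSeed}) & Eq.~(\ref{InterpolationSeed}) & Ref.~\cite{Fuchs}\\ \hline
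4 & 3/2  & 3/2   & 1.37(2)   & 1    & 1     & $\approx1$\\
3 & 1.66 & 1.61  & 1.57(2)?  & 1.19 & 1.22  & $>1.2$\\
2 & 1.82 & 1.62  & 1.611(7)  & 1.26 & 1.50  & $>1.5$\\
1 & 1.99 & input & 1.5167(7) & 1.20 & input & 2.014(12)\\ \hline
\end{tabular}
\end{center}
\caption{\label{Tab}\small Truncated $\eps$-expansions, interpolations and published simulation results. The question mark is that of Ref.~\cite{Grassberger}.}
\end{table}

In $d=3$, Eq.~(\ref{MainDelta}) gives $\dl=0.25$ at first order and $0.14$ at second order. To halve the distance between $\te$ and $\tl$ one then has to extend a simulation by a factor between $16$ and about $150$. This accounts for the persistent curvature seen in Refs.~\cite{Fuchs,Grassberger}. Eq.~(\ref{Crossover}) shows why such data can resemble a stretched exponential.

In $d=4$ our result lies well outside the error bar of the estimate $1.37(2)$, which was obtained from times up to $4230$. According to Eq.~(\ref{Slope4}), a value measured at such times is an effective exponent, whose distance from $3/2$ is halved only when $\ln t$ is quadrupled. Moreover, the drift of $\te$ is proportional to the running coupling $u$, which vanishes in $d=4$ but not in $d=3$. This offers an explanation for Grassberger's observation that the curves look straighter in four dimensions than in three. A direct test would be to plot $1/\te$ against $1/\sqrt{\ln t}$ for several four-dimensional models. We predict model-dependent slopes and the common intercept $2/3$.

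\section{Concluding remarks}

We have shown within renormalized field theory that local persistence in DP is governed by a stable fixed point of a line defect. This yields the power law, the universality of its exponent for $d\le4$, and the expansion $\tl=3/2+0.1623\,\eps+O(\eps^2)$. The rational value $3/2$, once conjectured for one and two dimensions and later excluded by simulations, turns out to be exact in four. The same fixed point determines the seed exponent, and its weak stability is the origin of the long transients.

The expansion is controlled only near $d=4$, and it does not compete with the numerical precision reached in $d=1$. The interpolation~(\ref{Interpolation}) suggests a negative term of order $\eps^2$. Since the bulk theory is now known to three loops~\cite{Adzhemyan}, this could be tested by carrying the renormalization of the defect and the cumulant expansion one order further.

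\vspace{2mm}
\noindent{\bf References}\\

\end{document}
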